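\documentclass[11pt,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dR}{\mathbb R}
\newcommand{\id}{\mathbb I}
\newcommand{\ud}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Diff}{\mathrm{Diff}_0}
\newcommand{\TT}{\mathrm{TT}}

\begin{document}

\title{Exact gauge-fixing and spacetime reconstruction for cosmological perturbations in an arbitrarily large volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Hamiltonian theory of gauge-fixing and spacetime reconstruction from linear perturbations to exact ones, uniformly in the size of the universe. The backgrounds are of Bianchi type I with toroidal slices, and include the Kasner and flat Friedmann models. We prove that every perturbation whose pointwise amplitude lies below a fixed threshold has a distinguished representative with constant mean curvature and Dirac's spatial coordinates, and that the gauge is nondegenerate there. The threshold does not depend on the volume. In vacuum we obtain exact canonical variables, which are two flat transverse-traceless tensors, and we reconstruct the spacetime metric from them. We then show that the gauge-fixed perturbation need not be small. On a Kasner torus of size $L$, every linear gauge amplifies some perturbation by a factor of order $\ln L$ or more. In the exact gauge, an amplitude $\eps$ distorts the metric by at most a factor $L^{C\eps}$, and an explicit family of vacuum data shows that this is sharp up to the value of $C$.
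\end{abstract}

\maketitle

\section{Introduction}

Cosmological perturbation theory (CPT) describes universes that contain very many Hubble volumes. Their inhomogeneities are small at each point, but they fill space and extend over a wide range of scales. A Hamiltonian formulation of CPT therefore needs gauge-fixing conditions that can be imposed on all such configurations, whatever the total volume.

At linear order the theory was completed by Boldrin and Ma\l kiewicz \cite{BM}. They used a Kucha\v r decomposition \cite{Kuchar} to separate canonical Dirac observables from constraints and gauge variables, identified the valid gauges with the points of an affine space, and reconstructed the metric in each gauge. They expected no obstruction to gauge-fixing at higher orders, and left that problem open. Hamiltonian gauge invariants have been constructed at second order \cite{DS,GHP}, and there are schemes that work to any order of a formal expansion \cite{DT,Thiemann}. The exact reduction of York \cite{York} and of Fischer and Moncrief \cite{FM} is formulated on the abstract space of conformal geometries. The usual way to put coordinates on that space is the implicit function theorem, which gives a neighborhood that depends on the manifold and its size. We know of no earlier result that provides an exact gauge and canonical variables on a range of amplitudes independent of the volume.

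We supply such a result for Bianchi I backgrounds. First, we prove that constant mean curvature slicing and Dirac's spatial gauge \cite{Dirac,Bonazzola} can be imposed exactly, in a gauge-independent way, below a threshold that is the same for all tori. This part uses no field equations. Second, in vacuum, we find exact Darboux coordinates on the gauge-fixed phase space and reconstruct spacetime from them. The coordinates extend to large fields. Third, we show that this extension is needed: no gauge in the affine space of \cite{BM} is bounded uniformly in the volume, and in the exact gauge a perturbation of amplitude $\eps$ can grow to order one over about $1/\eps$ e-folds of scale.

The physical idea comes from the study of infrared effects in inflation, where long modes act locally as linear changes of coordinates \cite{UT,GS}. Dirac's gauge is invariant under all such changes. We can therefore let the Jacobian of the gauge transformation drift far from the identity, and control only its variation within each ball. Related ideas appear in John's theorem on rotation and strain \cite{John}, and in the work of Cheeger, Jiang and Naber on harmonic coordinates \cite{CN,CJN}. The equation for Dirac's coordinates, unlike that for harmonic ones, is a nonlinear system.

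The article is organized as follows. In Sec.~\ref{gauge} we fix the gauge. In Sec.~\ref{canon} we construct the canonical variables and recover the spacetime metric. In Sec.~\ref{kasner} we apply the results to the Kasner universe and prove the lower bounds. Section~\ref{concl} contains the conclusions. The analytic estimates are proved in the appendices.

\section{Hamiltonian formalism and the gauge-fixing procedure}\label{gauge}

\subsection{Perturbations of finite amplitude}

Space is the torus $\Sigma=\dR^3/\Gamma$, where $\Gamma$ is any lattice, and $L$ denotes an upper bound for its diameter. Fields on $\Sigma$ are smooth and are viewed as periodic fields on $\dR^3$. We write $\av{f}$ for the mean over $\Sigma$, $\av{f}_B$ for the mean over a ball $B\subset\dR^3$, and $|\cdot|$ for the Frobenius norm. \emph{No constant denoted by $C$ depends on $\Gamma$.}

The background is
\begin{align}\label{bg}
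\bar g=-\ud t^2+\sum_i a_i(t)^2(\ud x^i)^2,\qquad \bar K=\sum_i\frac{\dot a_i}{a_i},\qquad \dot{\bar K}<0,
\end{align}
with $t$ in a compact interval $\mathcal I$. The inequality holds for the Kasner models and for flat Friedmann models in which the sum of the energy density and the pressure is positive. A smooth metric $g$ on $\mathcal I\times\Sigma$ is a \emph{perturbation of amplitude $\eps$} if the components of $g-\bar g$ and their derivatives up to fourth order are bounded by $\eps$ at every point.

We replace the Arnowitt-Deser-Misner (ADM) variables $(q_{ij},\pi^{ij})$ by York's variables \cite{York},
\begin{align}\begin{split}
\mu&=\sqrt{\det q},\qquad\quad T=\tfrac23\,\pi/\mu=-\tfrac43K,\\
\gamma^{ij}&=\mu^{2/3}q^{ij},\qquad p_{ij}=-\mu^{2/3}\gamma_{ik}\gamma_{jl}\big(\pi^{kl}-\tfrac13\pi q^{kl}\big).
\end{split}\end{align}
Here $\pi=q_{ij}\pi^{ij}$, and the mean curvature $K$ is positive for expansion. The matrix $\gamma=(\gamma^{ij})$ has unit determinant, $\gamma_{ij}$ is its inverse, and $\gamma^{ij}p_{ij}=0$. The symplectic potential and the vacuum constraints are
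\begin{align}
\Theta&=\int\pi^{ij}\delta q_{ij}=\int\big(p_{ij}\delta\gamma^{ij}+T\delta\mu\big),\label{theta}\\
\mathcal H_0&=\frac{p_{ij}p^{ij}}{\mu}-\frac38T^2\mu-\mu R(q),\qquad
\int X^i\mathcal H_i=\int\big(p_{ij}(\mathcal L_X\gamma)^{ij}+T\partial_i(\mu X^i)\big).\label{constr}
\end{align}
The indices of $p$ are raised with $\gamma$, and
\[
(\mathcal L_X\gamma)^{ij}=X^k\partial_k\gamma^{ij}-\gamma^{kj}\partial_kX^i-\gamma^{ik}\partial_kX^j+\tfrac23\gamma^{ij}\partial_kX^k .
\]

\subsection{Gauge-fixing conditions}

We impose, without any expansion,
\begin{align}\label{gf}
\partial_iT=0,\qquad \partial_j\gamma^{ij}=0 .
\end{align}
When the second condition holds, its Poisson bracket with the diffeomorphism constraints is given, up to sign, by the operator
\begin{align}\label{FP}
(\mathcal M_\gamma X)^i=-\partial_j(\mathcal L_X\gamma)^{ij}=\gamma^{jk}\partial_j\partial_kX^i+\tfrac13\gamma^{ij}\partial_j\partial_kX^k .
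\end{align}
Its symbol is $-m_\gamma(k)$, where
\begin{align}\label{symbol}
m_\gamma(k)=(k\cdot\gamma k)\,\id+\tfrac13\,\gamma k\otimes k
\end{align}
has the eigenvalues $k\cdot\gamma k$ (twice) and $\frac43k\cdot\gamma k$. Thus $\mathcal M_\gamma$ is elliptic. It remains elliptic when $\frac13$ is deformed to $0$, so its index is zero. It annihilates constant vector fields, and its range consists of fields with zero mean. We call $\gamma$ \emph{regular} if the kernel contains only the constants. Then $\mathcal M_\gamma$ and its adjoint are invertible on fields with zero mean. This is the exact form of Dirac's determinant condition for the spatial gauge.

Let $\Diff$ be the group of diffeomorphisms $y(x)=x+u(x)$ with $u$ periodic. We put $F^a{}_i=\partial_iy^a$ and $J=\det F$, and note that $\av F=\id$. Any map of this form with $J>0$ is a covering of $\Sigma$ of degree one, and so belongs to $\Diff$. A hat marks a field expressed in the coordinates $y$. In particular, $\hat\gamma\circ y=J^{-2/3}F\gamma F^{T}$. Piola's identity gives $J\,(\partial_b\hat\gamma^{ab})\circ y=\partial_j(J^{1/3}F^a{}_i\gamma^{ij})$. Hence $y$ are Dirac coordinates exactly when
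\begin{align}\label{eq}
\partial_j\big(J^{1/3}F^a{}_i\gamma^{ij}\big)=0 .
\end{align}
At a solution, the derivative of the left side in the direction $\delta y=X\circ y$ is $J\,(\mathcal M_{\hat\gamma}X)\circ y$.

Equation \eqref{eq} is invariant under $F\mapsto MF$ for constant $M\in GL^+(3)$. We measure $F$ in a way that respects this symmetry. Let $d$ be the Riemannian distance on $GL^+(3)$ with line element $|M^{-1}\ud M|$. It is invariant under all left translations and under right translations by rotations. Define
\begin{align}\label{osc}
\mathrm{osc}_BF=\frac1{|B|^2}\int_B\int_B d\big(F(x),F(x')\big)\,\ud^3x\,\ud^3x',\qquad [F]=\sup_B\,\mathrm{osc}_BF .
\end{align}
A small value of $[F]$ means that $y$ is close to some affine map on each ball. It does not mean that $F$ is close to $\id$.

\subsection{Spatial coordinates}

The following estimates are proved in Appendix~\ref{proof}. We write $|\cdot|_{1/2}$ for the H\"older seminorm of exponent $\frac12$ on $\dR^3$.

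\begin{lemma}\label{key}
There are absolute constants $\eta_0,\eps_1,C_1>0$ with the following property. Suppose that $\sup|\gamma-\id|\le\eps\le\eps_1$, and that $y\in\Diff$ solves \eqref{eq} with $[F]\le\eta_0$. Then:
\begin{enumerate}
\item[(a)] $[F]\le C_1\eps$;
\item[(b)] $d(F(x),F(x'))\le C|\gamma|_{1/2}\,|x-x'|^{1/2}$;
\item[(c)] $d(F(x),\id)\le C\big(\eps\ln(2+L)+|\gamma|_{1/2}\big)$;
\item[(d)] $\hat\gamma$ is regular.
\end{enumerate}
\end{lemma}

Part (a) shows that $[F]$ never lies between $C_1\eps$ and $\eta_0$. A solution can therefore be continued from the flat metric without leaving the range of the lemma, even if $F$ becomes large.

\begin{theorem}\label{space}
There is an absolute constant $\eps_0>0$ such that the following holds for every lattice and every metric with $\sup|q-\id|\le\eps\le\eps_0$.
\begin{enumerate}
\item[(i)] Up to a translation, there is exactly one $y\in\Diff$ that solves \eqref{eq} with $[F]\le\eta_0$. It obeys the conclusions of Lemma~\ref{key}, with adjusted constants.
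\item[(ii)] Suppose that also $\sup|q'-\id|\le\eps_0$, and that $q=\phi^*q'$ with $\phi\in\Diff$. Then $y=y'\circ\phi$ up to a translation. Hence $\hat q$ and $\hat q'$ agree up to a translation.
\end{enumerate}
\end{theorem}

\emph{Proof.} (i) Put $\gamma_s=\exp(s\ln\gamma)$ for $0\le s\le1$, so that $\det\gamma_s=1$ and $|\gamma_s-\id|\le C\eps$. Let $Z$ be the set of pairs $(s,u)$, with $u\in C^{2,1/2}(\Sigma)$ and $\av u=0$, such that $y=x+u$ has $J>0$, has $[F]\le\eta_0$, and solves \eqref{eq} for $\gamma_s$. The principal symbol of \eqref{eq} is $-J^{1/3}Fm_{\gamma_s}(k)F^{-1}$, which is invertible. So these solutions are smooth.

Fix $\Gamma$ and $\gamma$. By Lemma~\ref{key}(b,c), the matrices $F$ that occur in $Z$ lie in a compact subset of $GL^+(3)$ and are bounded in $C^{1/2}$. Written in nondivergence form, \eqref{eq} is then a uniformly elliptic system for $u$ whose coefficients and source are bounded in $C^{1/2}$. The Schauder estimates \cite{DN} bound $u$ in $C^{2,1/2}$, and then in every $C^m$. Since $[F]$ is continuous under uniform convergence in $GL^+(3)$, the set $Z$ is compact.

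For small $\eps_0$, Lemma~\ref{key}(a) gives $[F]\le\eta_0/2$ on $Z$. By Lemma~\ref{key}(d), the linearization of \eqref{eq} is an isomorphism between the zero-mean subspaces of $C^{2,1/2}$ and $C^{1/2}$. The implicit function theorem now shows that the projection $Z\to[0,1]$ is a local homeomorphism. As $Z$ is compact, all its fibers have the same number of points. At $s=0$, Lemma~\ref{key}(a) with $\eps=0$ forces $F$ to be constant, so the fiber consists of $u=0$ alone. This proves (i).

(ii) The matrix $\partial\phi$ is within $C\eps_0$ of $SO(3)$ at each point. The rigidity estimate \cite{John,FJM} states that for each ball $B$ there is a single rotation $O$ with
\[
\av{|\partial\phi-O|^2}_B\le C\av{\mathrm{dist}(\partial\phi,SO(3))^2}_B .
\]
Therefore $\av{d(\partial\phi,O)}_B\le C\eps_0$. The set $\phi(B)$ lies in a ball $B'$ of twice the radius. Choose $M$ with $\av{d(F',M)}_{B'}\le[F']\le C\eps_0$. The invariance properties of $d$ give
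\[
d\big((F'\circ\phi)\,\partial\phi,\,MO\big)\le d(\partial\phi,O)+d(F'\circ\phi,M).
\]
Since $\det\partial\phi\ge\frac12$, the mean of the right side over $B$ is at most $C\eps_0$. Thus $[\partial(y'\circ\phi)]\le C\eps_0\le\eta_0$, after decreasing $\eps_0$. The map $y'\circ\phi$ solves \eqref{eq} for $q$, so (i) applies. $\square$

\subsection{Gauge-invariant description}

It remains to choose the time slices. The relevant operator has a mass term, so this step is insensitive to the volume.

\begin{theorem}\label{spacetime}
Fix the background \eqref{bg} and a compact interval $\mathcal I'$ in the interior of $\mathcal I$. There are constants $\eps_*,C>0$, independent of $\Gamma$, such that every perturbation of amplitude $\eps\le\eps_*$ has the following properties.
\begin{enumerate}
\item[(i)] There is a foliation by graphs $t=s+w_s(x)$, $s\in\mathcal I'$, with mean curvature $\bar K(s)$ and $\|w_s\|_{C^{2,1/2}}\le C\eps$. Every compact spacelike hypersurface without boundary that has constant mean curvature and lies in the foliated region is a leaf.
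\item[(ii)] Each leaf has distinguished Dirac coordinates, unique up to a translation and smooth in $s$. The resulting $\hat\gamma$ is regular. The eigenvalues of $\hat q$ relative to the background lie between $(2+L)^{-C\eps}$ and $(2+L)^{C\eps}$.
\item[(iii)] Suppose that an isometry maps a neighborhood of a leaf of one such perturbation into the foliated region of another, preserves the time orientation, and is homotopic to the inclusion. Then the two perturbations have the same data $(\hat q,\hat\pi)$ at that value of $s$, up to a translation.
\end{enumerate}
\end{theorem}

\emph{Proof.} (i) The mean curvature of the graph $t=s+w(x)$ is
\[
\bar K(s)+\big(\bar\Delta_s+\dot{\bar K}(s)\big)w+\mathcal R_s(w),
\]
where $\bar\Delta_s$ is the background Laplacian. The mean curvature is a smooth local function of $g$, $\partial g$, $\partial w$ and $\partial^2w$. Hence $\mathcal R_s:C^{2,1/2}\to C^{1/2}$ obeys $\|\mathcal R_s(0)\|\le C\eps$, and its Lipschitz constant on a ball of small radius $r$ is at most $C(\eps+r)$. Here the norms are the supremum H\"older norms on $\dR^3$.

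Since $\dot{\bar K}<0$, the inverse of $\bar\Delta_s+\dot{\bar K}$ is convolution with a Yukawa kernel. It is bounded from $C^{1/2}(\dR^3)$ to $C^{2,1/2}(\dR^3)$ and preserves periodicity. The contraction principle gives $w_s$, which is smooth in $x$ and $s$. Differentiating the equation in $s$ gives $\partial_sw_s=O(\eps)$, so the graphs form a foliation.

Let a compact spacelike hypersurface have constant mean curvature $\kappa$. Let $s_-$ and $s_+$ be the smallest and largest leaf labels on it. Comparing second derivatives at the two points of tangency gives $\bar K(s_-)\le\kappa\le\bar K(s_+)$. As $\bar K$ is strictly decreasing, $s_-=s_+$.

(ii) Rescale $x^i$ by $a_i(s)$. This preserves \eqref{gf} and only changes the lattice. The induced metric becomes $\id+O(\eps)$ in $C^1$, so Theorem~\ref{space}(i) applies. The eigenvalue bound follows from Lemma~\ref{key}(c). Smoothness in $s$ follows from regularity and the implicit function theorem.

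(iii) By (i), the isometry maps the leaf onto the leaf with the same label. In graph coordinates it induces a diffeomorphism of $\Sigma$ homotopic to the identity, that is, an element of $\Diff$. Now apply Theorem~\ref{space}(ii). $\square$

The gauge-fixed fields are thus exact gauge invariants, apart from rigid translations. The same holds for any matter fields expressed in these coordinates.

\section{Canonical decomposition}\label{canon}

We now solve the gauge conditions and the vacuum constraints in terms of canonical variables. The gauge-fixed metric may be far from the background, so this section makes no smallness assumption. We work in Dirac coordinates and omit the hats.

\subsection{Physical variables}

Let $\TT$ be the space of symmetric tensors that are transverse and traceless for the flat metric $\delta_{ij}$, including the constant traceless ones. A superscript $\TT$ denotes the orthogonal projection onto this space. Put $\mathcal D^{ij}=\delta^{ij}\Delta-\partial^i\partial^j$. In Fourier space one sees that every positive divergence-free tensor has a unique representation
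\begin{align}\label{split}
\gamma=c\,(\id+Q+\mathcal D\varphi),\qquad c=\tfrac13\av{\tr\gamma},\qquad Q=c^{-1}\gamma^{\TT},\qquad\av\varphi=0 .
\end{align}
We want $\det\gamma=1$ to determine $c$ and $\varphi$. The determinant condition is used for a similar purpose in the numerical scheme of \cite{Bonazzola}. On the torus it can be solved globally. Define the open convex set
\[
\Omega=\{Q\in\TT:\ \id+Q+\mathcal D\varphi>0\ \text{for some }\varphi\}.
\]

\begin{lemma}\label{MA}
The map $\gamma\mapsto Q$ is a bijection, with smooth inverse, from $\mathcal S=\{\gamma>0:\det\gamma=1,\ \partial_j\gamma^{ij}=0\}$ onto $\Omega$.
\end{lemma}

\emph{Proof.} We use Theorem 1.1 of Tosatti and Weinkove \cite{TW}, which for flat tori is due to Fu, Wang and Wu \cite{FWW}. On a compact K\"ahler manifold $(M,\omega)$ of complex dimension $n\geq2$, with any Hermitian metric $\omega_h$, it gives a unique smooth function $v$ with $\sup v=0$ and a unique constant $b$ such that
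\[
\tilde\omega=\omega_h+\tfrac1{n-1}\big((\Delta_\omega v)\,\omega-i\partial\bar\partial v\big)>0,\qquad\tilde\omega^n=e^b\omega^n .
\]
Take $M=\mathbb C^3/(\Gamma+i\Gamma)$ with its flat metric. Given $Q\in\Omega$, let $\omega_h$ have the positive matrix $h=\id+Q+\mathcal D\varphi_0$, evaluated at $\mathrm{Re}\,z$. By uniqueness, $v$ does not depend on $\mathrm{Im}\,z$, so $\tilde\omega$ has the matrix $h+\frac18\mathcal Dv$. Then $e^{-b/3}(h+\frac18\mathcal Dv)$ belongs to $\mathcal S$ and has the given $Q$. Any other such element of $\mathcal S$ would give a second solution $(v,b)$.

For smoothness, the derivative of $\ln\det\gamma$ in $(c,\varphi)$ is
\[
3\,\delta c/c+c\,\ell\,\delta\varphi,\qquad \ell=\gamma_{ij}\mathcal D^{ij}.
\]
The coefficient matrix $(\tr\gamma^{-1})\id-\gamma^{-1}$ of $\ell$ is positive definite, so $\ell$ is elliptic of index zero. By the maximum principle, its kernel consists of the constants and its range contains no nonzero constant. The derivative is therefore invertible, and the implicit function theorem applies. $\square$

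\subsection{Momenta}

We define $P\in\TT$ by requiring that $\int p\cdot\delta\gamma=\int P\cdot\delta Q$ for all $\delta\gamma$ tangent to $\mathcal S$. Explicitly,
\begin{align}\label{P}
P_{ij}=c\,(p_{ij}+\lambda\gamma_{ij})^{\TT},\qquad \ell^\dagger\lambda=-\mathcal D^{ij}p_{ij},\qquad\av\lambda=0 .
\end{align}
The equation for $\lambda$ is solvable because its source has zero mean. The normalization can be met in exactly one way: the constant $1$ is not in the range of $\ell$, so the one-dimensional kernel of $\ell^\dagger$ is spanned by a function with nonzero mean. To check \eqref{P}, note that $\gamma_{ij}\delta\gamma^{ij}=0$, so $p_{ij}$ may be replaced by $p_{ij}+\lambda\gamma_{ij}$. In $\delta\gamma=(\delta c/c)\gamma+c\,\mathcal D\delta\varphi+c\,\delta Q$, the first two terms then integrate to zero.

Consider for a moment general ADM data, on or off the constraint surface, obtained by pulling back data with $\gamma\in\mathcal S$ by a map $y\in\Diff$. A variation of $y$ adds to $\delta q$ the Lie derivative along $F^{-1}\delta y$. Equations \eqref{theta} and \eqref{constr} therefore give
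\begin{align}\label{kuchar}
\Theta=\int\big(P\cdot\delta Q+T\,\delta\mu\big)\,\ud^3y+\int\mathcal H_i\,(F^{-1})^i{}_a\,\delta y^a\,\ud^3x .
\end{align}
This is an exact decomposition of Kucha\v r's type, in which the diffeomorphism constraints are the momenta of the coordinates $y^a$. We now set $y=x$ again and take $T$ to be a negative constant.

Call $Q$ regular if the corresponding $\gamma$ is regular. For regular $Q$ and any $P\in\TT$, there is exactly one trace-free $p$ that yields $P$ and makes $\mathcal H_i$ spatially constant. To construct it, put
\begin{align}\label{p}
p^0=c^{-1}\big(P-\tfrac13\av{P\cdot Q}\,\id\big),\qquad p_{ij}=\big(p^0_{ij}+\partial_{(i}\nu_{j)}\big)^{\mathrm{TF}},
\end{align}
where TF removes the trace with respect to $\gamma$. Varying \eqref{split} gives $c\,\delta Q=\delta\gamma^{\TT}-\frac13\av{\tr\delta\gamma}Q$, so this $p$ yields $P$ for every $\nu$. Moreover,
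\[
\int X^i\mathcal H_i=\int p^0\cdot\mathcal L_X\gamma+\int\nu\cdot\mathcal M_\gamma X .
\]
Since $\mathcal M_\gamma^\dagger$ is invertible on zero-mean fields, $\nu$ can be chosen so that this vanishes whenever $\av X=0$.

For uniqueness, use the invertibility of $\mathcal M_\gamma$. It shows that every $\delta\gamma$ with $\gamma_{ij}\delta\gamma^{ij}=0$ is the sum of a vector tangent to $\mathcal S$ and some $\mathcal L_X\gamma$ with $\av X=0$. The difference of two solutions annihilates both parts, and so vanishes.

For constant $X$, the variation $\mathcal L_X\gamma$ is tangent to $\mathcal S$, with $\delta Q=X^i\partial_iQ$. The diffeomorphism constraints thus reduce to three conditions,
\begin{align}\label{J}
\mathcal J_i=\int\mathcal H_i=\int P\cdot\partial_iQ=0 .
\end{align}
They are the exact counterpart of the linearization stability conditions associated with the translations \cite{Moncrief}. In our variables they are purely quadratic.

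\subsection{Spacetime reconstruction}

With $\mu=\psi^6$, the scalar constraint is the Lichnerowicz equation
\begin{align}\label{lich}
8\Delta_\gamma\psi-R(\gamma)\psi+p_{ij}p^{ij}\psi^{-7}-\tfrac38T^2\psi^5=0 .
\end{align}
On a closed manifold it has a unique positive solution whenever $T$ is a nonzero constant and $p\not\equiv0$, whether or not $p$ is transverse \cite{Isenberg,Maxwell}. Its linearization at the solution is conformally equivalent to $\Delta_q-K_{ij}K^{ij}$, which is invertible, so $\psi$ depends smoothly on the data. For $P\neq0$ we may therefore define the total volume
\begin{align}\label{V}
V(T,Q,P)=\int\psi^6 .
\end{align}
That the volume generates evolution in $T$ is York's observation \cite{York,FM}.

The ADM equations give $\dot K=\Delta_qN-K_{ij}K^{ij}N$ and $\dot\gamma^{ij}=2N\mu^{-1}p^{ij}+(\mathcal L_{\vec N}\gamma)^{ij}$. With $T$ as the time, the stability of \eqref{gf} is thus equivalent to
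\begin{align}\label{lapse}
-\Delta_qN+K_{ij}K^{ij}N=\tfrac34,\qquad(\mathcal M_\gamma\vec N)^i=\partial_j\big(2N\psi^{-6}p^{ij}\big).
\end{align}
The first equation has a unique solution, which is positive by the maximum principle. For regular $Q$, the second determines the shift up to its mean. We set $\av{\vec N}=0$, which can always be achieved by a time-dependent translation.

\begin{theorem}\label{red}
Equations \eqref{split}, \eqref{p} and \eqref{lich} define a bijection between
\begin{enumerate}
\item[(A)] the triples $(T,Q,P)$ with $T<0$, $Q\in\Omega$ regular, $P\in\TT\setminus\{0\}$ and $\mathcal J_i=0$, and
\item[(B)] the solutions of the vacuum constraints that obey \eqref{gf} and have $K>0$, regular $\gamma$ and $p\not\equiv0$.
\end{enumerate}
The variables $(Q,P)$ are canonically conjugate. A curve in \emph{(A)} obeys
\begin{align}\label{ham}
\frac{\ud Q}{\ud T}=\frac{\delta V}{\delta P},\qquad\frac{\ud P}{\ud T}=-\frac{\delta V}{\delta Q}
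\end{align}
if and only if its image obeys the ADM equations with the lapse and shift \eqref{lapse}. In that case
\begin{align}\label{metric}
g=-N^2\ud T^2+\psi^4\gamma_{ij}(\ud y^i+N^i\ud T)(\ud y^j+N^j\ud T)
\end{align}
is an exact vacuum solution.
\end{theorem}

\emph{Proof.} The bijection has been constructed above. Let $\iota:(T,Q,P)\mapsto(q,\pi)$ be the same map without the condition \eqref{J}. On its image $\mathcal H_0=0$ and $\mathcal H_i$ is constant. By \eqref{theta},
\[
\iota^*\Theta=\int P\cdot\delta Q-V\,\delta T+\delta(TV),
\]
so $Q$ and $P$ are conjugate.

Fix a point of (A), and let $N,\vec N$ solve \eqref{lapse} there. Let $\mathcal Z$ be the Hamiltonian vector at its image of $\mathbb H=\int(N\mathcal H_0+N^i\mathcal H_i)$, with the multipliers held fixed. The constraints are first class, so $\mathcal Z$ preserves them to first order. By \eqref{lapse} it also preserves \eqref{gf}, and $\mathcal Z(T)=1$. Each equation solved in the construction of $\iota$ has an invertible linearization. Hence $\mathcal Z=\iota_*z$ for a unique vector $z$, and $z(T)=1$.

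Now $\iota^*\mathbb H=\av{N^i}\mathcal J_i$ vanishes identically. Pulling back Hamilton's equation for $\mathcal Z$ shows that $z$ lies in the kernel of $\int\delta P\wedge\delta Q-\delta V\wedge\delta T$. This says that the components of $z$ are given by \eqref{ham}. Since $\iota_*$ is injective, the two evolution equations are equivalent. $\square$

\section{Perturbed Kasner universe}\label{kasner}

\subsection{Background model and physical phase space}

The Kasner universe has $a_i=t^{\kappa_i}$ with $\sum\kappa_i=\sum\kappa_i^2=1$. Thus $\bar K=1/t$, the York time is $T=-4/(3t)$, and the squared shear is $2/(3t^2)$.

Consider a vacuum perturbation of amplitude at most $\eps_*$. By Theorem~\ref{spacetime}, its gauge-fixed data obey \eqref{gf} and are regular. Their shear is nonzero if $\eps_*$ is small. So the data belong to the set (B) of Theorem~\ref{red}. We conclude that \emph{on every torus, every vacuum perturbation of amplitude at most $\eps_*$ is given on the foliated region by \eqref{metric}, for a distinguished solution of \eqref{J} and \eqref{ham}.} This solution is determined up to one time-independent translation. The translation-invariant functions of $(Q,P)$ at fixed $T$ are exact Dirac observables.

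We next examine how large the gauge-fixed fields can be. We take $t=1$ and $\Gamma=(L\mathbb Z)^3$ with $L\ge4$. All fields below are independent of $x^3$. We write $x=(x^1,x^2)$ and use indices $A,B\in\{1,2\}$.

\subsection{Linear gauges}

As in \cite{BM}, a linear gauge consists, for each $k\ne0$, of four linear conditions on $(\delta q,\delta\pi)$ whose brackets with the linearized constraints form an invertible matrix. The conditions may depend on $k$ in any way. The next result is a quantitative instance of the familiar failure of projections along gradients to be bounded in the supremum norm (cf.~\cite{Henkin}).

\begin{theorem}\label{linear}
For each $L$ there are two solutions of the linearized constraints, with derivatives of each order bounded independently of $L$, that have the following property. In every linear gauge, at least one of them satisfies
\[
\sup|\delta q|\ge\frac{\ln L}{4\pi}-1 .
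\]
\end{theorem}

\emph{Proof.} For any one-form $\mathcal A_A(x)$, take
\[
\delta q_{3A}=\mathcal A_A,\qquad\delta K_{3A}=\kappa_3\mathcal A_A,
\]
with all other independent components zero. Then $\delta R$, $\delta K$ and $\delta(K_{ij}K^{ij})$ vanish. The only nonzero components of $\delta(K^j{}_i)$ are $\delta(K^3{}_A)=(\kappa_3-\kappa_A)\mathcal A_A$, so $\partial_j\delta(K^j{}_i)=0$. The other terms of the momentum constraint vanish because $\delta q$ has no diagonal entries. Hence the linearized constraints hold. If $\mathcal A_A=\partial_Af$, the perturbation is pure gauge, with generator $X^3=f$.

On a mode with $k_3=0$, a gauge transformation changes $\delta q_{3A}$ only by $ik_AX^3$. In any linear gauge we therefore have
\begin{align}\label{proj}
\delta q_{3A}(k)=\mathcal A_A(k)-k_A\,e^B(k)\mathcal A_B(k)
\end{align}
for some vector $e(k)$. Pure gauge perturbations are mapped to zero, so $e\cdot k=1$.

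Let $\mathcal G_s(x)=L^{-2}\sum_ke^{-s|k|^2+ik\cdot x}$ be the heat kernel of the two-torus. For $B=1,2$ put
\[
\mathcal A^{(B)}_A=\int_1^{L^2}s\,(2\partial_A\partial_B-\delta_{AB}\Delta)\,\mathcal G_s\,\ud s .
\]
Writing $\mathcal G_s$ as a sum of Gaussians shows that this is the periodization of
\[
\frac1{4\pi}\Big(\frac{2x_Ax_B}{|x|^2}-\delta_{AB}\Big)\big(e^{-|x|^2/4L^2}-e^{-|x|^2/4}\big).
\]
The latter function is smooth, and its derivatives of order $m\ge0$ are bounded by $C_me^{-|x|^2/8L^2}$. This gives the uniform bounds.

The matrix $|k|^2\delta_{AB}-2k_Ak_B$ is traceless and maps $k$ to $-|k|^2k$. Hence $e$ drops out of the following sum of the gauge-fixed components \eqref{proj}:
\[
\sum_B\delta q^{(B)}_{3B}\big|_{x=0}=-\int_1^{L^2}s\,\partial_s\mathcal G_s(0)\,\ud s
=\mathcal G_1(0)-L^2\mathcal G_{L^2}(0)+\int_1^{L^2}\mathcal G_s(0)\,\ud s .
\]
We have $\mathcal G_s(0)\ge1/(4\pi s)$ and $L^2\mathcal G_{L^2}(0)\le2$. So the sum is at least $(2\pi)^{-1}\ln L-2$. $\square$

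The theorem covers the spatially flat gauge and every other point of the gauge frame of \cite{BM}. In particular, applying the implicit function theorem at the background in supremum H\"older norms involves constants that diverge with $L$, whichever gauge is chosen.

\subsection{Exact gauge}

In the exact theory the logarithm exponentiates.

\begin{theorem}\label{sharp}
Let $(\kappa_1,\kappa_2,\kappa_3)=(\frac23,\frac23,-\frac13)$. For all sufficiently small $\eps>0$ and all $L\ge4$ there are exact vacuum data with $K=1$, within $C_m\eps$ of the Kasner data in every $C^m$ norm, whose distinguished gauge-fixed metric satisfies
\[
\sup\hat\gamma^{11}\ge(L/4)^{2\eps/\ln8}.
\]
\end{theorem}

\emph{Proof.} Let $M=\mathrm{diag}(e^\eps,e^{-\eps})$. Let $\chi$ be a smooth cutoff equal to $1$ for $|x|\le\frac12$ and to $0$ for $|x|\ge1$. Define
\[
f(x)=x+\chi(x)(M-\id)x,\qquad U(y)=\tfrac12|y|^2+\tfrac12\chi(y)\big(|M^{-1}y|^2-|y|^2\big).
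\]
For small $\eps$, the map $f$ is a diffeomorphism that preserves the unit disk, and $\partial^2U$ is positive definite. The block-diagonal tensor
\[
\gamma_*^{AB}=(\mathrm{cof}\,\partial^2U)^{AB},\qquad\gamma_*^{33}=1/\det\partial^2U
\]
is divergence-free and has unit determinant. It equals $\id$ for $|y|\ge1$ and $\mathrm{diag}(M^2,1)$ for $|y|\le\frac12$. Let $\gamma_{(0)}$ be its pullback by $(f(x),x^3)$. Then $f$ provides Dirac coordinates for $\gamma_{(0)}$. Also, $\gamma_{(0)}-\id$ is $O(\eps)$ in every $C^m$ and is supported in $\frac14\le|x|\le1$.

Let $n$ be the largest integer with $8^{n-1}\le L/4$. Put $f_j(x)=8^jf(8^{-j}x)$ and
\[
\gamma(x)=\id+\sum_{j=0}^{n-1}\big(\gamma_{(0)}(8^{-j}x)-\id\big),\qquad y=f_{n-1}\circ\dots\circ f_0 .
\]
Both $\gamma-\id$ and $y-x$ are supported inside one period, and we extend them periodically. The summands have disjoint supports, so $\det\gamma=1$ and $\gamma-\id=O(\eps)$ in every $C^m$, uniformly in $L$.

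On the annulus $8^{j-1}<|x|<2\cdot8^j$, or on the disk $|x|<2$ if $j=0$, we have $\gamma=\gamma_{(0)}(8^{-j}x)$ and $y=M^{n-1-j}f_j(x)$. Equation \eqref{eq} is invariant under dilations and under $F\mapsto MF$. Hence $y$ solves it everywhere. For fixed $n$, the quantity $[F]$ is continuous in $\eps$ and vanishes at $\eps=0$. By Lemma~\ref{key}(a) it cannot reach $\eta_0$, so $y$ is the distinguished solution. At the origin $\hat\gamma^{11}=e^{2n\eps}$, and $8^n>L/4$.

It remains to solve the constraints. For a metric of this block form, the tensor $\sigma^i{}_j=\theta(x)\,\mathrm{diag}(1,1,-2)$ has divergence $\partial_A\theta+\frac32\theta\,\partial_A\ln\gamma_{33}$. It is therefore transverse and traceless for $\theta=\frac13\gamma_{33}^{-3/2}$. Solve \eqref{lich} with $T=-\frac43$ and $p_{ij}p^{ij}=\sigma^i{}_j\sigma^j{}_i=\frac23+O(\eps)$. The constants $1\pm C\eps$ are a supersolution and a subsolution. Local elliptic estimates then give $\psi=1+O(\eps)$ in every $C^m$. The required data are $q_{ij}=\psi^4\gamma_{ij}$ and $K^i{}_j=\frac13\delta^i_j+\psi^{-6}\sigma^i{}_j$. $\square$

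\section{Conclusions}\label{concl}

We have shown that gauge-fixing can be carried out exactly around Bianchi I backgrounds, for all perturbations below an amplitude that does not depend on the volume. For the Kasner universe the same holds for the canonical reduction and the reconstruction of spacetime. For these backgrounds and this gauge, the absence of obstructions that \cite{BM} anticipated order by order holds nonperturbatively.

The gauge-fixed perturbation, however, need not be small. In the exact gauge the parameter that controls its size is $\eps\ln L$, by Theorems~\ref{spacetime} and~\ref{sharp}. By Theorem~\ref{linear}, no linear gauge avoids the logarithm. The variables $(Q,P)$ remain valid when this parameter is large.

Our results have a narrower range of backgrounds than the linear theory of \cite{BM}, because the proof uses the affine symmetry of flat space. Theorem~\ref{red} is restricted to vacuum, and the scalar constraint is solved only on slices of constant mean curvature. We have not evaluated the threshold $\eps_*$ numerically, and it depends on the time interval. Finally, we do not exclude further solutions of \eqref{eq} with $[F]>\eta_0$. They would not affect the observables, since Theorem~\ref{space}(ii) selects the same solution in every coordinate system in which the perturbation is small.

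\appendix

\section{Inequalities for periodic fields}\label{tools}

We write $\|f\|_{r,B}=\av{|f|^r}_B^{1/r}$ and $\|f\|_r=\av{|f|^r}^{1/r}$. We use standard Euclidean results from \cite{Stein,GM}, and record here why their periodic versions have constants independent of $\Gamma$.

The Voronoi cell of $\Gamma$ has diameter at most $2L$. Counting cells gives, for periodic $f\ge0$ and a ball of radius at least $10L$,
\begin{align}\label{big}
\tfrac12\av f\le\av f_B\le2\av f .
\end{align}

Let $S$ be a Fourier multiplier whose symbol is smooth and homogeneous of degree zero for $k\ne0$, and is zero at $k=0$. On periodic functions it agrees, modulo constants, with the usual extension of the Euclidean singular integral to bounded functions. For each ball $B$ and $1<r<\infty$ there is a constant $c_B$ with
\begin{align}\label{CZ}
\|Sf-c_B\|_{r,B}\le C\sum_{j\ge1}2^{-j}\|f\|_{r,2^jB}.
\end{align}
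Indeed, the part of $f$ in $2B$ is handled by the $L^r(\dR^3)$ bound for $S$, and the rest by the bound $C|x|^{-4}$ for the gradient of its kernel.

Finally, put $f^*(x)=\sup_{B\ni x}\|f\|_{3/2,B}$ and $f^\sharp(x)=\sup_{B\ni x}\inf_c\|f-c\|_{1,B}$. Then
\begin{align}\label{FS}
\|f^*\|_2\le C\|f\|_2,\qquad\|f-\av f\|_2\le C\|f^\sharp\|_2 .
\end{align}
These follow by applying the Hardy-Littlewood and Fefferman-Stein inequalities on a cube, dividing by its volume, and letting the cube grow. In the first inequality, balls of radius at least $10L$ are handled by \eqref{big}.

\section{Proof of Lemma~\ref{key}}\label{proof}

Put $\eta=[F]$. We decrease $\eta_0$ and $\eps_1$ finitely many times, always by absolute factors.

\subsection{Normalization on a ball}

Integration along a minimizing path in $GL^+(3)$ gives $|M-\id|\le e^{d(M,\id)}-1$ and $|\ln\det M|\le\sqrt3\,d(M,\id)$. The second bound implies $d((\det M)^{1/3}M,\id)\le2d(M,\id)$. Using a straight segment, we also have
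\begin{align}\label{seg}
d(M,M')\le2|M-M'|\qquad\text{if }|M-\id|,\,|M'-\id|\le\tfrac12 .
\end{align}

For each ball $B$, choose a value $F_B$ of $F$ on $B$ such that $\rho(x)=d(F(x),F_B)$ has $\av\rho_B\le\eta$. Put $G=F_B^{-1}F=\id+E$. Then
\begin{align}\label{point}
|E|\le e^\rho-1,\qquad|(\det G)^{1/3}G-\id|\le e^{2\rho}-1 .
\end{align}
By the triangle inequality, the mean oscillation of the real function $\rho$ on any ball is at most $\eta$. Hence $\av\rho_{2^jB}\le(1+8j)\eta$. The John-Nirenberg inequality bounds the mean of $\exp(|\rho-\av\rho_{B'}|/C\eta)$ over any ball $B'$ by an absolute constant. Since $e^{2\rho}-1\le2\rho e^{2\rho}$, for small $\eta_0$ we obtain
\begin{align}\label{JN}
\|e^{2\rho}-1\|_{6,2^jB}\le C(1+j)\,\eta\,e^{16j\eta}\le C\eta\,2^{j/4},\qquad j\ge0 .
\end{align}

\subsection{Parts (a)--(c)}

Let $\gamma_0$ be either $\id$ or the value of $\gamma$ at the center of $B$. Define $Y$ by
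\[
(\det G)^{1/3}G\gamma=\gamma_0+\big(E+\tfrac13(\tr E)\id\big)\gamma_0+Y .
\]
Then $|Y|\le C(|\gamma-\gamma_0|+|E|^2)$. For $|E|\le\frac12$ this is Taylor's formula. For $|E|\ge\frac12$ it holds because each term is at most $C(1+|E|)^2$.

Equation \eqref{eq} holds with $G$ in place of $F$, and the rows of $E$ are curl-free. For $k\ne0$ we therefore have $E^a{}_i(k)=ik_iw^a$, where $(m_{\gamma_0}(k)w)^a=ik_jY^{aj}(k)$. Thus $E-\av E=SY$ for a matrix $S$ of multipliers as in Appendix~\ref{tools}, with bounds uniform in $\gamma_0$.

If $\rho(x)$ and $\rho(x')$ are both at most $\frac1{10}$, then \eqref{seg} applies to $G(x)$ and $G(x')$. Otherwise we use $d\le\rho(x)+\rho(x')$. In both cases
\[
d(F(x),F(x'))\le2|E(x)-E(x')|+10\big(\rho(x)+\rho(x')\big)^2 .
\]
Averaging over $B\times B$ and using \eqref{CZ} and \eqref{point}, we find
\begin{align}\label{main}
\mathrm{osc}_BF\le C\sum_{j\ge1}2^{-j}\Big(\|\gamma-\gamma_0\|_{2,2^jB}+\|(e^\rho-1)^2\|_{2,2^jB}\Big).
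\end{align}

(a) Take $\gamma_0=\id$. By \eqref{JN}, the last norm in \eqref{main} is at most $C\eta^22^{j/2}$. Taking the supremum over $B$ gives $\eta\le C(\eps+\eta^2)$. If $C\eta_0\le\frac12$, then $\eta\le2C\eps$.

(b) Let $\Lambda=\sup_Br_B^{-1/2}\,\mathrm{osc}_BF$, where $r_B$ is the radius of $B$. It is finite because $F$ is smooth and periodic. Campanato's characterization of H\"older continuity, applied to $d(F(\cdot),F(x'))$, gives
\[
d(F(x),F(x'))\le C\Lambda|x-x'|^{1/2}.
\]
In particular, $\rho\le C\Lambda(2^jr_B)^{1/2}$ on $2^jB$. Now take $\gamma_0$ to be the central value in \eqref{main}, and use $(e^\rho-1)^2\le\rho\,(e^{2\rho}-1)$ and \eqref{JN}. This gives
\[
\Lambda\le C\sum_{j\ge1}2^{-j/4}\big(|\gamma|_{1/2}+\eta\Lambda\big).
\]
For small $\eta_0$ the last term can be absorbed, so $\Lambda\le C|\gamma|_{1/2}$.

(c) Let $B_j$ be the ball of radius $2^j$ about $x$. By (b), $d(F(x),F_{B_0})\le C|\gamma|_{1/2}$. Averaging the triangle inequality over $B_j$ gives $d(F_{B_j},F_{B_{j+1}})\le9\eta$. After at most $C\ln(2+L)$ steps we reach a ball $B$ of radius at least $10L$. There $\av F=\id$, \eqref{big} and \eqref{JN} give
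\[
|F_B^{-1}-\id|=|\av E|\le C\eta ,
\]
so $d(F_B,\id)\le C\eta$. Adding these distances and using (a) proves (c).

\subsection{Part (d)}

Let $W$ be either $F$ or $J^{1/3}F$, and let $S$ be a scalar multiplier as in Appendix~\ref{tools}. We claim that every periodic $\dR^3$-valued $f$ obeys
\begin{align}\label{comm}
\|W^{-1}S(Wf)-Sf\|_2\le C\eta\|f\|_2 .
\end{align}
This is a multiplicative matrix version of the commutator theorem \cite{CRW}; see \cite{BP} for related bounds with matrix weights. We adapt Str\"omberg's sharp-function argument, as presented in \cite{Janson}.

Put $h=W^{-1}S(Wf)$ and $z=h-Sf$. These do not change when $W$ is multiplied on the left by a constant invertible matrix. Given $B$, we may therefore replace $W$ by $G$ or by $(\det G)^{1/3}G$, respectively. By \eqref{point} and \eqref{JN} we then have $\|W-\id\|_{6,2^jB}\le C\eta2^{j/4}$. Now use the identity
\begin{align}\label{ident}
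z=(\id-W)h+S\big((W-\id)f\big).
\end{align}
H\"older's inequality and \eqref{CZ} with $r=\frac65$ give
\[
\|z-c_B\|_{1,B}\le C\eta\Big(\|h\|_{3/2,B}+\sum_{j\ge1}2^{-3j/4}\|f\|_{3/2,2^jB}\Big).
\]
Hence $z^\sharp\le C\eta(h^*+f^*)$. The last term of \eqref{ident} has zero mean, so normalizing on a ball of radius $10L$ and using \eqref{big} gives $|\av z|\le C\eta\|h\|_2$. By \eqref{FS},
\[
\|z\|_2\le C\eta\big(\|h\|_2+\|f\|_2\big)\le C\eta\big(\|z\|_2+\|f\|_2\big).
\]
All these norms are finite, so \eqref{comm} follows for small $\eta_0$.

Suppose now that $\mathcal M_{\hat\gamma}X=0$. Put $v=X\circ y$ and define matrices $\xi$ and $\tau$ by
\[
\partial v=F\xi,\qquad\tau=\big(\xi+\tfrac13(\tr\xi)\id\big)\gamma .
\]
The linearization of \eqref{eq} says that the rows of $J^{1/3}F\tau$ are divergence-free. Let $\Pi$ be the orthogonal projection of each row onto gradients of periodic functions. Its entries are the scalar multipliers $k_ik_j/|k|^2$. We have $\Pi(F\xi)=F\xi$ and $\Pi(J^{1/3}F\tau)=0$. Applying \eqref{comm} to each column gives
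\[
\|\xi-\Pi\xi\|_2\le C\eta\|\xi\|_2,\qquad\|\Pi\tau\|_2\le C\eta\|\tau\|_2\le C\eta\|\xi\|_2 .
\]
Consequently,
\[
\av{\tau\cdot\xi}=\av{\Pi\tau\cdot\xi}+\av{\tau\cdot(\xi-\Pi\xi)}\le C\eta\|\xi\|_2^2 .
\]
On the other hand, $\tau\cdot\xi\ge(1-C\eps)|\xi|^2+\frac13(\tr\xi)^2$ at every point. For small $\eta_0$ and $\eps_1$ this forces $\xi=0$. Hence $X$ is constant, and $\hat\gamma$ is regular. $\square$

\end{document}
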